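\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\title{Burnashev's Bound for Noisy Feedback and the Exact Zero-Rate Reliability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\maketitle

\begin{abstract}
\noindent Burnashev's reliability function $C_1(1-R/C)$ for variable-length block codes presumes that the sender sees the channel output without error. We ask what takes the place of $C_1$ when the feedback link is itself a noisy discrete memoryless channel, which the receiver may encode as it likes. The answer is a constant $\Gamma$, given by a max--min formula in the two transition matrices. For every pair of channels with positive transition probabilities, we show that no scheme has an exponent above $\Gamma(1-R/C)$ at any rate $R>0$, and that the optimal exponent tends to $\Gamma$ as $R$ tends to zero. The formula accounts for the two ways in which a wrong decision can survive confirmation: the sender does not notice it, or notices it but cannot tell which decision to contradict. For binary symmetric channels we find the exact level of feedback noise at which the zero-rate exponent starts to fall. With the same binary symmetric channel in both directions, $\Gamma$ is five sixths of $C_1$ plus one third of the Bhattacharyya distance.
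\end{abstract}

\section{Introduction}

Feedback leaves the capacity $C$ of a discrete memoryless channel (DMC) unchanged \cite{Sha56}, but it can make errors far rarer, above all when the receiver may choose the time at which it decodes. Let $P_e(M,t)$ be the least error probability with which one of $M$ equiprobable messages can be sent when the decoding time $T$ satisfies $\E[T]\le t$. Let $\overline E(R)$ and $\underline E(R)$ be the upper and lower limits of
\[
-\frac1t\ln P_e(\lceil e^{Rt}\rceil,t)
\]
as $t\to\infty$. For a channel $p(y|x)$ with noiseless feedback, Burnashev \cite{Bur76} proved that both limits equal
\begin{equation}\label{eq:burn}
C_1(1-R/C),\qquad 0<R<C,
\end{equation}
where $C_1=\max_{x,x'}d(x,x')$ and $d(x,x')=D(p(\cdot|x)\|p(\cdot|x'))$.

Both halves of this theorem have an explanation in two phases. In the scheme of Yamamoto and Itoh \cite{YamIto79}, the receiver forms a tentative decision, which the sender then confirms (ACK) or denies (NACK). Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{BNRT09} gave a converse with the same structure. About $(\ln M)/C$ channel uses pass before one message stands out, and a hypothesis test then needs $(-\ln P_e)/C_1$ more. The theory has since been carried to second order \cite{PPV11,Yav26}.

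The confirmation phase relies on the sender knowing whether the tentative decision is right. Over a noisy feedback link the sender can never be sure of this, and the rare occasions on which it is misled are the ones that matter for an error exponent. It is therefore natural to ask how much of (\ref{eq:burn}) survives.

Several schemes are known. Forney's decision feedback \cite{For68} uses the return link only to request repetitions. Draper \emph{et al.}\ \cite{Dra05} return a hash of the tentative decision. Sahai and \c{S}im\c{s}ek \cite{SahSim04}, Draper and Sahai \cite{DraSah08}, and Sato and Yamamoto \cite{SatYam10} adapt the two-phase scheme to noisy links.\footnote{We charge a message for all the time between the start of its transmission and its decoding. Exponents of schemes that interleave several messages and count time differently are not directly comparable with ours.} For fixed-length codes, noisy feedback is studied in \cite{BurYam08,KLW11}. To our knowledge, (\ref{eq:burn}) has remained the only general upper bound for variable-length codes on a pair of DMCs, and the optimal exponent has been unknown even at zero rate for two identical binary symmetric channels (BSCs).

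We determine the zero-rate exponent for every pair of channels with positive transition probabilities, and we show that it replaces $C_1$ in Burnashev's converse at all rates. Let $q(z|u)$ be the feedback channel and put $d'(u,u')=D(q(\cdot|u)\|q(\cdot|u'))$. A \emph{design} $P$ is a joint distribution of a finite time-sharing variable $S$, a forward input $X$ and a feedback input $U$. Given $S$, draw $(X_1,U_1),(X_2,U_2),\dots$ independently from $P_{XU|S}$. For a probability vector $\pi=(\pi_1,\dots,\pi_k)$ of any finite length, define
\begin{align}
A(P)&=\E\bigl[d(X_1,X_2)+d'(U_2,U_1)\bigr],\label{eq:A}\\
B(P,\pi)&=\E\Bigl[\max_x\sum_i\pi_i\,d(X_i,x)-\ln\sum_z\prod_i q(z|U_i)^{\pi_i}\Bigr],\label{eq:B}\\
\Gamma&=\sup_P\ \min\Bigl\{A(P),\ \inf_\pi B(P,\pi)\Bigr\}.\label{eq:Gamma}
\end{align}
Our main result, proved in Theorems~\ref{th:conv} and~\ref{th:ach}, is that
\begin{equation}\label{eq:main}
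\overline E(R)\le\Gamma\,(1-R/C)\quad\text{for }0<R<C,
\qquad
\lim_{R\downarrow0}\underline E(R)=\Gamma .
\end{equation}
The choice $\pi=(1)$ shows that $\Gamma\le C_1$. When both links are the same BSC, with Bhattacharyya distance $d_B$, Theorem~\ref{th:bsc} gives
\begin{equation}\label{eq:same}
\Gamma=\tfrac56\,C_1+\tfrac13\,d_B .
\end{equation}
This is at least $\frac{11}{12}C_1$, whereas Forney's zero-rate exponent is $\frac12C_1$. It is also strictly less than $C_1$, so Burnashev's exponent is then out of reach at every rate in $(0,C)$.

Here is a plausibility argument for (\ref{eq:Gamma}). During confirmation, let each terminal send a codeword, drawn according to $P$, that names the message it holds. Suppose that the two messages differ. The error survives if the noise makes each terminal hear the codeword it expects, and this costs $A(P)$ in the exponent per channel use. Otherwise the sender is alarmed, but the feedback noise may leave it undecided among several candidates for the receiver's decision, with weights $\pi$. That costs the second term of (\ref{eq:B}). The sender must then contradict all the candidates with a single input, and overriding this NACK costs the first term. The two requirements conflict. An ACK that is the same for all messages is easy to contradict, but it contributes nothing to $A(P)$.

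Our converse follows the division into two phases of \cite{BNRT09}, and bounds the error probability of the second phase through a divergence, as is done there. The new step is to build the alternative hypothesis by splicing independent runs of the given scheme. The simpler of our two splices is akin to the argument of Kim, Lapidoth and Weissman \cite{KLW11}, who feed the sender an independent feedback sequence and in whose Gaussian scheme the exponents of the two links add. In our achievability proof the alarmed sender faces an approachability problem in the sense of Blackwell \cite{Bla56}. We solve it with the regularized leader rule of online learning \cite{Sha12}.

We do not determine the reliability function at positive rates in general. Section~\ref{sec:pos} gives a lower bound of the same linear form as the converse, and the two meet only for some pairs of channels.

\section{Channel Model and Variable-Length Codes}\label{sec:model}

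The forward channel $p$ and the feedback channel $q$ have finite alphabets and independent noises. Their input alphabets are $\cX$ and $\cU$. The message $W$ is uniform on $\{1,\dots,M\}$. At time $n$ the sender transmits $X_n=f_n(W,Z^{n-1})$ and the receiver observes $Y_n$. The receiver then transmits $U_n=g_n(Y^n)$ and the sender observes $Z_n$. The decoding time $T$ is a stopping time for $Y_1,Y_2,\dots$, and the decision $\hat W$ is a function of $Y^T$. We extend $f_n$ and $g_n$ arbitrarily beyond $T$.\footnote{Our schemes are deterministic. The converse also covers randomized ones: in Section~\ref{sec:conv}, fix the shared randomness and the receiver's private randomness together with $y^{n_0}$, and include the sender's private randomness in $\Theta$.}

We assume that $C>0$ and that all transition probabilities of both channels are at least some $\lambda>0$, and we write $b=\ln(1/\lambda)$. Unused outputs aside, a link with a zero transition probability can carry messages at some positive rate with no undetected errors \cite{For68}, which makes the low-rate question degenerate.

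Both proofs use the following identity. Given letters $u_i$ and weights $\pi_i$, let $\nu(z)$ be proportional to $\prod_iq(z|u_i)^{\pi_i}$. We call $\nu$ the \emph{tilted distribution}. For every $z$,
\begin{equation}\label{eq:tilt}
\sum_i\pi_i\ln\frac{\nu(z)}{q(z|u_i)}=-\ln\sum_{z'}\prod_iq(z'|u_i)^{\pi_i}.
\end{equation}
The sum over $z'$ is at most one, so $\nu(z)\ge\lambda$.

Our schemes consist of \emph{frames} of some fixed length $n$, at the end of which the receiver either accepts a message or rejects. The sender starts afresh in each frame, and the receiver stops at the first acceptance. Suppose that, for every message, a frame is rejected with probability at most $\xi_r$ and ends in a wrong acceptance with probability at most $\xi_e$. Then
\begin{equation}\label{eq:frames}
\E[T]\le\frac n{1-\xi_r},\qquad P_e\le\frac{\xi_e}{1-\xi_r}.
\end{equation}

The model does not require the sender to learn $T$. If $q$ has positive capacity, this causes no difficulty in sending a batch of $e^{o(n)}$ messages one after another. Include the index of each message in the message, and append to each frame $o(n)$ uses in which the receiver names the index it wants next. A misunderstood request wastes a frame but causes no error.

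\section{Hypothesis Testing with Noisy Feedback}\label{sec:test}

In this section the scheme has a fixed length $N$. The sender starts from a state $\Theta$ with an arbitrary distribution, the message $W$ is a function of $\Theta$, and the inputs are $X_n=f_n(\Theta,Z^{n-1})$ and $U_n=g_n(Y^n)$. On seeing $Y^N$ the receiver names a message or abstains. We call $(\Theta,Y^N,Z^N)$ a \emph{run} and denote its distribution by $\sP$. Let $\cA$ and $\cE$ be the events that the receiver names the right message and a wrong message, respectively.

Suppose that $\sP(\cA)\ge a>0$, and put $\eta=\ln(1/a)$ and $\sQ=\sP(\cdot|\cA)$. The scheme defines a design $P$ as follows: $S$ is uniform on $\{1,\dots,N\}$, and given $S=n$ the pair $(X,U)$ is distributed as $(X_n,U_n)$ is under $\sQ$. The next proposition bounds the cost of showing the receiver a successful run that has nothing to do with the sender's state.

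\begin{proposition}\label{prop:splice}
Let $\gamma$ be $A(P)$, or $B(P,\pi)$ for any $\pi$. There is a distribution $\tilde\sP$ on runs under which $\Theta$ and $Y^N$ are independent, each with its marginal under $\sQ$, and for which
\[
D(\tilde\sP\|\sP)\le N\gamma+\eta+2b\sqrt{N\eta}.
\]
\end{proposition}

\begin{IEEEproof}
Order the variables of a run as $\Theta,Y_1,Z_1,Y_2,\dots$. Let $\rho_n$ and $\rho'_n$ be the conditional distributions, under $\sQ$, of $Y_n$ and $Z_n$ given the variables that precede them. Put
\[
\delta_0=D(\sQ_\Theta\|\sP_\Theta),\quad
\delta_n=\E_\sQ D(\rho_n\|p(\cdot|X_n)),\quad
\delta'_n=\E_\sQ D(\rho'_n\|q(\cdot|U_n)).
\]
By the chain rule these numbers sum to $D(\sQ\|\sP)\le\eta$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:slack}
\delta_0+\sum_{n=1}^N\Bigl(\delta_n+b\sqrt{2\delta_n}+\delta'_n+b\sqrt{2\delta'_n}\Bigr)\le\eta+2b\sqrt{N\eta}.
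\end{equation}
For any output distribution $\rho$ with $D(\rho\|p(\cdot|x))=\delta$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
D(\rho\|p(\cdot|x'))=\delta+\sum_y\rho(y)\ln\frac{p(y|x)}{p(y|x')}\le d(x,x')+\delta+b\sqrt{2\delta},
\end{equation}
and the same holds for $q$ and $d'$.

We construct a run $(\tilde\Theta,\tilde Y^N,\tilde Z^N)$ and let $\tilde\sP$ be its distribution. Write $\tilde X_n=f_n(\tilde\Theta,\tilde Z^{n-1})$ and $\tilde U_n=g_n(\tilde Y^n)$. In both constructions $\tilde\Theta$ has distribution $\sQ_\Theta$. By the chain rule and the convexity of divergence,
\begin{equation}\label{eq:chain}
D(\tilde\sP\|\sP)\le\delta_0+\sum_n\E D\bigl(\tilde\rho_n\|p(\cdot|\tilde X_n)\bigr)+\sum_n\E D\bigl(\tilde\rho'_n\|q(\cdot|\tilde U_n)\bigr).
\end{equation}
Here $\tilde\rho_n$ and $\tilde\rho'_n$ are the conditional distributions of $\tilde Y_n$ and $\tilde Z_n$ given everything generated earlier, auxiliary variables included.

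For $\gamma=A(P)$, generate two independent runs from $\sQ$ side by side, and mark them with the subscripts 1 and 2. Take $\tilde Y^N$ from the first and $(\tilde\Theta,\tilde Z^N)$ from the second. Then $\tilde X_n=X_{2,n}$ and $\tilde U_n=U_{1,n}$. By independence, $\tilde\rho_n$ is the $\rho_n$ of the first run and $\tilde\rho'_n$ is the $\rho'_n$ of the second. Apply (\ref{eq:pinsker}) to each term of (\ref{eq:chain}), and then Jensen's inequality to the square roots. The remainders are covered by (\ref{eq:slack}), and the main terms sum to
\[
\sum_n\E\bigl[d(X_{1,n},X_{2,n})+d'(U_{2,n},U_{1,n})\bigr]=NA(P).
\]

For $\gamma=B(P,\pi)$, first draw $\tilde\Theta\sim\sQ_\Theta$ and an index $I\sim\pi$ independently. Independently of these, generate $k$ independent runs from $\sQ$ side by side, and take $\tilde Y^N$ from run $I$. At time $n$, draw $\tilde Z_n$ with fresh randomness from the tilted distribution $\nu_n$ of $U_{1,n},\dots,U_{k,n}$. Now $\tilde\rho_n$ is the $\rho_n$ of run $I$, and $\tilde\rho'_n=\nu_n$. Apply (\ref{eq:pinsker}) to the first sum in (\ref{eq:chain}). The remainders are again covered by (\ref{eq:slack}), and the main terms are
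\[
\sum_n\E\bigl[d(X_{I,n},\tilde X_n)+D(\nu_n\|q(\cdot|U_{I,n}))\bigr].
\]
The $k$ runs, $\tilde\Theta$ and $\tilde Z^N$ were generated without reference to $I$, and they determine $\tilde X_n$. Averaging over $I$ therefore turns this expression into
\[
\sum_n\E\Bigl[\sum_i\pi_i\,d(X_{i,n},\tilde X_n)+\sum_i\pi_iD(\nu_n\|q(\cdot|U_{i,n}))\Bigr],
\]
which is at most $NB(P,\pi)$ by (\ref{eq:tilt}).
\end{IEEEproof}

If no message is likely at the outset, a spliced run almost always ends in an error. This gives the bound we need for the second phase.

\begin{lemma}\label{lem:test}
If $\sP(\cA)\ge a$ and $\sP(W=w)\le a\epsilon$ for all $w$, then
\[
(1-\epsilon)\ln\frac1{\sP(\cE)}\le N\Gamma+\eta+2b\sqrt{N\eta}+\ln2 .
\]
\end{lemma}

\begin{IEEEproof}
Under any of the distributions $\tilde\sP$ of Proposition~\ref{prop:splice}, the receiver names a message with probability one, and the message it names is independent of $W$. Since $\sQ(W=w)\le\epsilon$ for all $w$, we have $\tilde\sP(\cE)\ge1-\epsilon$. The data processing inequality gives
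\[
D(\tilde\sP\|\sP)\ge\tilde\sP(\cE)\ln\frac1{\sP(\cE)}-\ln2 .
\]
All the splices refer to the same design, so the infimum of the available values of $\gamma$ is at most $\Gamma$.
\end{IEEEproof}

\section{Expected Decoding Time and Channel Capacity}\label{sec:conv}

To use Lemma~\ref{lem:test} we must enter the scheme at a time when every message is still improbable. A deterministic time will do. Fix $0<\epsilon<\frac12$ and let $n_0=\lfloor(1-\epsilon)(\ln M)/C\rfloor$. The following is the classical strong converse with feedback (see \cite{Wol78}), whose short proof we include.

\begin{proposition}\label{prop:guess}
For every scheme,
\[
\E\Bigl[\max_w\Pr\{W=w|Y^{n_0}\}\Bigr]\le\frac{4b^2}{\epsilon^2C\ln M}+M^{-\epsilon/2}.
\]
\end{proposition}

\begin{IEEEproof}
The left side is the probability that the best guess $\psi(Y^{n_0})$ equals $W$. Let $p^*$ be the capacity-achieving output distribution, so that $D(p(\cdot|x)\|p^*)\le C$ for all $x$. The terms of
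\[
V=\sum_{n\le n_0}\ln\frac{p(Y_n|X_n)}{p^*(Y_n)}
\]
are bounded by $b$ in absolute value and have conditional means at most $C$. By Chebyshev's inequality for the centered sum, $V$ exceeds $v=(1-\epsilon/2)\ln M$ with probability at most $4b^2/(\epsilon^2C\ln M)$. On the other hand,
\[
\Pr\{\psi(Y^{n_0})=W,\ V\le v\}\le\frac{e^v}M\sum_{y^{n_0},z^{n_0}}\ \prod_{n\le n_0}p^*(y_n)\,q(z_n|g_n(y^n))=M^{-\epsilon/2}.
\]
\end{IEEEproof}

Consider now a scheme with $\E[T]<\infty$, with $M$ large and $P_e$ small. Put $n_1=\lceil(1+\epsilon)\E[T]\rceil$ and $a=\epsilon/8$, and let
\[
\cA=\{T\le n_1,\ \hat W=W\},\qquad\cE=\{T\le n_1,\ \hat W\ne W\}.
\]
Markov's inequality gives $\Pr\{\cA\}\ge\epsilon/2-P_e\ge3a$. By Proposition~\ref{prop:guess} this forces $n_1>n_0$. We claim that some output sequence $y^{n_0}$ satisfies
\[
\Pr\{\cA|y^{n_0}\}\ge a,\qquad\Pr\{\cE|y^{n_0}\}\le P_e/a,\qquad\max_w\Pr\{W=w|y^{n_0}\}\le a\epsilon .
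\]
Indeed, the first condition holds with probability at least $2a$. By Markov's inequality the second fails with probability at most $a$, and for large $M$ the third fails with probability less than $a$.

Condition on such a sequence. The next $N=n_1-n_0$ channel uses form a scheme of the kind studied in Section~\ref{sec:test}, with $\Theta=(W,Z^{n_0})$, in which the receiver abstains if $T>n_1$. Lemma~\ref{lem:test} yields
\[
(1-\epsilon)\ln\frac a{P_e}\le N\Gamma+\eta+2b\sqrt{N\eta}+\ln2 .
\]
Here $a$ and $\eta$ depend only on $\epsilon$. Also $\Gamma>0$, because both $A(P)$ and $B(P,\pi)$ are at least $\E[d(X_1,X_2)]$. Hence $N\ge(1-2\epsilon)(-\ln P_e)/\Gamma$ once $P_e$ is small enough. Adding $n_0$, and recalling that $\epsilon$ is arbitrary, we obtain the converse.

\begin{theorem}\label{th:conv}
Every variable-length block code with noisy feedback satisfies
\[
\E[T]\ge\Bigl(\frac{\ln M}C+\frac{-\ln P_e}\Gamma\Bigr)\bigl(1-o(1)\bigr),
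\]
where $o(1)$ tends to zero, uniformly over codes, as $M$ and $1/P_e$ tend to infinity. In particular, $\overline E(R)\le\Gamma(1-R/C)$ for $0<R<C$. \done
\end{theorem}

\section{A Matching Confirmation Scheme}\label{sec:ach}

We now show that the two splices are the only obstacles at low rates. Fix an integer $k\ge2$ and put $\epsilon=1/\sqrt k$. A \emph{$k$-type} is a probability vector whose entries are multiples of $1/k$. There are at most $M^k$ of them on the message set. Fix a design $P$, and let $\gamma$ be the least of $A(P)$ and the numbers $B(P,\pi)$ with $\pi$ a $k$-type. The supremum of $\gamma$ over designs is denoted by $\Gamma_k$. Clearly $\Gamma_k\ge\Gamma$.

Each message $w$ will have an ACK word $\bx(w)$ and a feedback word $\bu(w)$, both of length $L$. We extend $d$ and $d'$ to words by summing over letters. For a $k$-type $\pi$ on the message set, define the NACK word $\bx^\pi$ by letting $x^\pi_n$ maximize $\sum_w\pi(w)d(x_n(w),x)$ over $x$. Let $\nu^\pi$ be the product over $n$ of the tilted distributions of the letters $u_n(w)$ with weights $\pi(w)$. When the sender transmits $\bx^\pi$ and hears $\bz$, we give each message $w$ the \emph{score}
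\begin{equation}\label{eq:score}
c_w(\pi,\bz)=\frac1L\Bigl[d(\bx(w),\bx^\pi)+\ln\frac{\nu^\pi(\bz)}{q(\bz|\bu(w))}\Bigr].
\end{equation}
The score is an average of $L$ terms. The $n$th is at most $2b$ in absolute value and depends on $w$ only through the pair $(x_n(w),u_n(w))$.

Let $\kappa=2b\sqrt{|\cX||\cU|}$, and let $\|\cdot\|$ be the Euclidean norm.

\begin{proposition}\label{prop:code}
There is an $r_0>0$ such that, for all large $L$ and all $M\le e^{r_0L}$, the words can be chosen with two properties. First, for $w\ne\hat w$,
\begin{equation}\label{eq:pairs}
d(\bx(\hat w),\bx(w))+d'(\bu(w),\bu(\hat w))\ge L(\gamma-\epsilon).
\end{equation}
Second, for every $k$-type $\pi$, every distribution $\sigma$ on the messages and every $\bz$,
\begin{equation}\label{eq:lists}
\sum_w\sigma(w)\,c_w(\pi,\bz)\ge\gamma-\epsilon-\kappa\bigl(\|\sigma-\pi\|+\epsilon\bigr).
\end{equation}
\end{proposition}

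\begin{IEEEproof}
Independently for each $n$, draw $S_n$, and then draw the $M$ pairs $(x_n(w),u_n(w))$ independently from $P_{XU|S_n}$. Let $e_n(w)\in\mathbb R^{\cX\times\cU}$ be the point mass at the pair of $w$ minus $P_{XU|S_n}$. Consider three families of averages of $L$ bounded independent terms:
\begin{itemize}
\item the left side of (\ref{eq:pairs}) divided by $L$, with mean $A(P)$;
\item $\sum_w\pi(w)c_w(\pi,\bz)$, which by (\ref{eq:tilt}) does not depend on $\bz$ and has mean $B(P,\pi)$;
\item $\frac1L\sum_n\langle e_n(w),e_n(w')\rangle$, with mean zero if $w\ne w'$ and mean at most one if $w=w'$.
\end{itemize}
There are at most $2M^2+M^k$ such averages. If $r_0$ is small, Hoeffding's inequality and the union bound give a choice of words for which all of them are within $\epsilon^2/4$ of their means. Then (\ref{eq:pairs}) holds, and $\sum_w\pi(w)c_w(\pi,\bz)\ge\gamma-\epsilon$.

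To pass from $\pi$ to $\sigma$, let $v_n=\sum_w(\sigma(w)-\pi(w))e_n(w)$. This is the difference of the distributions that $\sigma$ and $\pi$ induce on the $n$th pair of letters. Expanding the square gives
\[
\frac1L\sum_n\|v_n\|^2\le\|\sigma-\pi\|^2+\frac{\epsilon^2}4\|\sigma-\pi\|_1^2\le\bigl(\|\sigma-\pi\|+\epsilon\bigr)^2 .
\]
Replacing $\pi$ by $\sigma$ changes the mean score by at most $\frac{2b}L\sum_n\|v_n\|_1$. By the Cauchy--Schwarz inequality this is at most $\kappa(\|\sigma-\pi\|+\epsilon)$.
\end{IEEEproof}

By (\ref{eq:lists}), one NACK word is good on average over the messages it is aimed at. By adapting its aim, the sender can do equally well against every single message. It is essential that the loss in the next lemma does not grow with $M$.

\begin{lemma}\label{lem:leader}
There is a rule that chooses a $k$-type $\pi^j$ as a function of $\bz^1,\dots,\bz^{j-1}$ such that, for all $m$, all $\bz^1,\dots,\bz^m$ and all messages $w$,
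\[
\sum_{j=1}^mc_w(\pi^j,\bz^j)\ge m\bigl(\gamma-(1+3\kappa)\epsilon\bigr)-2bk .
\]
\end{lemma}

\begin{IEEEproof}
Write $c^j$ for the vector of scores in round $j$. Let $\sigma_j$ be the distribution on the messages that minimizes
\[
F_j(\sigma)=\langle\sigma,c^1+\dots+c^j\rangle+2bk\|\sigma\|^2 .
\]
Choose $\pi^j$ with $\|\pi^j-\sigma_{j-1}\|\le\epsilon$. This is possible because the empirical distribution of $k$ samples from $\sigma_{j-1}$ has mean square error at most $1/k$.

By strong convexity, $F_j(\sigma)\ge F_j(\sigma_j)+2bk\|\sigma-\sigma_j\|^2$ for every distribution $\sigma$. Apply this to $F_j$ at $\sigma_{j-1}$ and to $F_{j-1}$ at $\sigma_j$, and add:
\[
4bk\|\sigma_j-\sigma_{j-1}\|^2\le\langle\sigma_{j-1}-\sigma_j,c^j\rangle\le4b .
\]
Thus $\|\sigma_j-\pi^j\|\le2\epsilon$, and (\ref{eq:lists}) gives
\[
F_j(\sigma_j)=F_{j-1}(\sigma_j)+\langle\sigma_j,c^j\rangle\ge F_{j-1}(\sigma_{j-1})+\gamma-(1+3\kappa)\epsilon .
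\]
Sum over $j$, use $F_0\ge0$, and compare $\sigma_m$ with the point mass at $w$.
\end{IEEEproof}

A frame consists of $J+1$ rounds of length $L$. In the first, the message $w$ is sent with an ordinary block code of vanishing maximal error probability, which exists if $r_0<C$. The receiver forms a tentative decision $\hat w$ and sends $\bu(\hat w)$ in each of the remaining $J$ confirmation rounds.

The sender begins these rounds \emph{calm}, and while calm it sends $\bx(w)$. After a round in which it hears $\bz$, it stays calm if and only if
\begin{equation}\label{eq:stest}
\ln\frac{q(\bz|\bu(w))}{q(\bz|\bu(w'))}\ge d'(\bu(w),\bu(w'))-\epsilon L\qquad\text{for all }w'.
\end{equation}
Otherwise it is \emph{alarmed} for the rest of the frame, and from the next round on it sends NACK words by the rule of Lemma~\ref{lem:leader}. The receiver accepts $\hat w$ if and only if the output $\by$ of every confirmation round satisfies
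\begin{equation}\label{eq:rtest}
\ln\frac{p(\by|\bx(\hat w))}{p(\by|\bx)}\ge d(\bx(\hat w),\bx)-\epsilon L\qquad\text{for all ACK and NACK words }\bx .
\end{equation}

Suppose that $\hat w=w$. As long as the sender is calm, each of these at most $J(2M+M^k)$ inequalities asks a sum of $L$ bounded independent terms not to fall $\epsilon L$ below its mean. After decreasing $r_0$ if necessary, Hoeffding's inequality shows that the rejection probability tends to zero as $L\to\infty$, uniformly in $w$.

Suppose instead that $\hat w\ne w$. When $\bx$ is sent, a change of measure shows that (\ref{eq:rtest}) holds with probability at most $e^{-d(\bx(\hat w),\bx)+\epsilon L}$. Given $w$ and $\hat w$, the feedback outputs $\bz^1,\dots,\bz^J$ are independent of the forward noise, and they determine the transmitted words $\bx^1,\dots,\bx^J$. The probability of acceptance is therefore at most
\[
\sum_{\bz^1,\dots,\bz^J}\ \prod_{j=1}^Jq(\bz^j|\bu(\hat w))\,e^{-d(\bx(\hat w),\bx^j)+\epsilon L}.
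\]
Split this sum according to the last round $i$ that the sender begins calm.
\begin{itemize}
\item For $j<i$, the word $\bz^j$ satisfies (\ref{eq:stest}), which has probability at most $e^{-d'(\bu(w),\bu(\hat w))+\epsilon L}$. By (\ref{eq:pairs}), each such round contributes a factor of at most $e^{-L(\gamma-3\epsilon)}$.
\item Round $i$ contributes a factor of at most $e^{\epsilon L}$.
\item For $j>i$, let $\pi$ be the type used in round $j$. By (\ref{eq:score}), the $j$th factor equals $\nu^\pi(\bz^j)e^{-Lc_{\hat w}(\pi,\bz^j)+\epsilon L}$. Lemma~\ref{lem:leader} bounds the total score on every path, and the products of the factors $\nu^\pi(\bz^j)$ sum to one.
\end{itemize}
Altogether, a wrong message is accepted with probability at most
\[
J\exp\Bigl\{-L\bigl[(J-1)\bigl(\gamma-3(1+\kappa)\epsilon\bigr)-2bk-1\bigr]\Bigr\}.
\]

Given $t$, take $L=\lfloor t/(J+2)\rfloor$. By (\ref{eq:frames}), $\E[T]\le t$ for large $t$, and every rate $R<r_0/(J+2)$ is accommodated. Letting $J$ grow and then optimizing the design, we find
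\begin{equation}\label{eq:Gk}
\liminf_{R\downarrow0}\underline E(R)\ge\Gamma_k-\frac{3(1+\kappa)}{\sqrt k}.
\end{equation}
Since $\Gamma_k\ge\Gamma$ and $k$ is arbitrary, this meets Theorem~\ref{th:conv}.

\begin{theorem}\label{th:ach}
For every pair of channels as in Section~\ref{sec:model},
\[
\lim_{R\downarrow0}\underline E(R)=\lim_{R\downarrow0}\overline E(R)=\Gamma .
\]
\done
\end{theorem}

As a by-product, (\ref{eq:Gk}) shows that $0\le\Gamma_k-\Gamma\le3(1+\kappa)/\sqrt k$. The definition of $\Gamma_k$ involves finitely many averages over $S$, so Carath\'eodory's theorem bounds the alphabet of $S$. Thus $\Gamma$ can be computed to any accuracy by a finite-dimensional maximization.

Two special cases can be read off. If the feedback channel has zero capacity, then $\Gamma=\max_{P_X}\sum_{x,x'}P_X(x)P_X(x')d(x,x')$, which is Forney's exponent at zero rate. If all pairs $(x,x')$ attaining $C_1$ have the same first letter $x_A$, then
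\[
\Gamma=C_1\quad\text{if and only if}\quad\max_Q\sum_{u,u'}Q(u)Q(u')d'(u,u')\ge C_1 .
\]
Indeed, the constant input $X=x_A$ makes $B(P,\pi)\ge C_1$ for all $\pi$. Conversely, $B(P,(1))$ approaches $C_1$ only if $\Pr\{X=x_A\}$ approaches one, and then the forward term of $A(P)$ vanishes.

\section{Two Binary Symmetric Channels}\label{sec:bsc}

For BSCs both letters can serve as ACK, and the conflict between $A$ and $B$ has to be resolved. When the feedback link is at least as good as the forward link, lists of two candidates turn out to be decisive. The proof rests on an inequality for sums of random signs. For weights $\pi_1\ge\pi_2\ge\cdots$, write
\[
h_m=\E\Bigl|\sum_i\pi_iX_i\Bigr|,
\]
where the $X_i$ are independent signs of mean $m$. We use Szarek's sharp form of Khinchin's inequality \cite{Sza76}, which states that $h_0\ge\|\pi\|/\sqrt2$.

\begin{proposition}\label{prop:signs}
If $\pi_1\le\frac12$, then $h_0\le\frac12$ and $h_0+2h_{1/2}\ge1+\frac32\|\pi\|^2$.
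\end{proposition}

\begin{IEEEproof}
Such a $\pi$ is a convex combination of vectors with two entries equal to $\frac12$. At these vectors $h_0=\frac12$, so the first claim follows by convexity.

For the second, put $s=\|\pi\|$ and note that
\[
s^2\le\pi_1^2+\pi_2(1-\pi_1)=\pi_2+\pi_1(\pi_1-\pi_2)\le\frac{\pi_1+\pi_2}2\le\frac12 .
\]
Let $V=\sum_i\pi_iX_i$ with $m=\frac12$, so that $2h_{1/2}=1+4\E[(-V)^+]$. The event $X_1=X_2=-1$ has probability $\frac1{16}$, and given this event $-V$ has mean $(3(\pi_1+\pi_2)-1)/2\ge(6s^2-1)/2$. Hence
\[
h_0+2h_{1/2}-1-\tfrac32s^2\ge\frac s{\sqrt2}+\frac{(6s^2-1)^+}8-\tfrac32s^2 .
\]
If $s\le\sqrt2/3$, the first term on the right is already at least $\frac32s^2$. If $\sqrt2/3\le s\le1/\sqrt2$, the right side equals $\frac34\bigl(s-\frac{\sqrt2}6\bigr)\bigl(\frac1{\sqrt2}-s\bigr)\ge0$.
\end{IEEEproof}

Let the forward and feedback crossover probabilities be $\alpha,\beta\in(0,\frac12)$, and label all letters $\pm1$. Then $C_1=(1-2\alpha)\ln\frac{1-\alpha}\alpha$. With $\tau=\frac12\ln\frac{1-\beta}\beta$, the largest divergence and the Bhattacharyya distance of the feedback link are
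\[
C_1'=2\tau\tanh\tau=(1-2\beta)\ln\frac{1-\beta}\beta,\qquad
d_B=\ln\cosh\tau=-\ln\bigl(2\sqrt{\beta(1-\beta)}\bigr).
\]
Put $\Delta=C_1'/2-d_B$ and $G=(4C_1+C_1'+2d_B)/6$. Since $d_B=\int_0^\tau\tanh$, and $\tanh$ is increasing and concave there, $0<\Delta\le d_B$. Definition (\ref{eq:B}) becomes
\begin{equation}\label{eq:Bbsc}
B(P,\pi)=\frac{C_1}2\Bigl(1+\E\Bigl|\sum_i\pi_iX_i\Bigr|\Bigr)+d_B-\E\ln\cosh\Bigl(\tau\sum_i\pi_iU_i\Bigr).
\end{equation}
Every design has $\Pr\{U_1\ne U_2\}\le\frac12$. Writing $\varrho=\E[X_1X_2]$, we get
\begin{equation}\label{eq:two}
A(P)\le\frac{C_1}2(1-\varrho)+\frac{C_1'}2,\qquad
B\bigl(P,(\tfrac12,\tfrac12)\bigr)\le\frac{C_1}4(3+\varrho)+\frac{d_B}2 .
\end{equation}
Averaging with weights $\frac13$ and $\frac23$ eliminates $\varrho$ and shows that $\Gamma\le G$.

For the reverse inequality, suppose that $\beta\le\alpha$, so that $C_1\le C_1'$, and suppose for now that $G\le C_1$. Let $U$ be uniform and independent of $(S,X)$. Let $\E[X|S]$ take the values $\frac12$, $1$ and $0$ with probabilities
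\[
\mu_{1/2}=\frac{8\Delta}{3C_1},\qquad\mu_1=\frac{C_1'-C_1}{3C_1},\qquad\mu_0=1-\mu_{1/2}-\mu_1 .
\]
Here $\mu_0\ge0$, because $8\Delta+C_1'=10\Delta+2d_B\le4\Delta+8d_B=2(C_1'+2d_B)\le4C_1$. For this design $\varrho=\mu_{1/2}/4+\mu_1$, and both bounds in (\ref{eq:two}) hold with equality and have the value $G$. It remains to show that $B(P,\pi)\ge G$ for all $\pi$.

The function $(d_B-\Delta)v+\Delta v^2-\ln\cosh\tau v$ vanishes at $v=0$ and $v=1$. Its derivative is convex on $[0,1]$ and vanishes at $1$. The function therefore first rises and then falls, and is nonnegative on $[0,1]$. Using this in (\ref{eq:Bbsc}) gives
\begin{equation}\label{eq:Blow}
B(P,\pi)\ge\frac{C_1}2\bigl(1+\mu_0h_0+\mu_{1/2}h_{1/2}+\mu_1\bigr)+d_B-(d_B-\Delta)h_0-\Delta\|\pi\|^2 .
\end{equation}
The right side equals $C_1$ at $\pi=(1)$. It equals $G$ at $\pi=(\frac12,\frac12)$, where $h_0=\|\pi\|^2=\frac12$ and $h_{1/2}=\frac58$.

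If $\pi_1\ge\frac12$, then $h_m=\pi_1+(1-\pi_1)m^2$ and $\|\pi\|^2\le\pi_1$. The right side of (\ref{eq:Blow}) is then at least an affine function of $\pi_1$ with end values $G$ and $C_1\ge G$. If $\pi_1\le\frac12$, we eliminate $h_{1/2}$ by Proposition~\ref{prop:signs}. The terms in $\|\pi\|^2$ cancel, leaving
\[
B(P,\pi)-G\ge\Bigl(\frac12-h_0\Bigr)\Bigl(d_B-\frac\Delta3-\frac{C_1}2\mu_0\Bigr).
\]
The first factor is nonnegative by the same proposition. So is the second, since $\frac{C_1}2\mu_0\le\frac{C_1'}2-\frac43\Delta=d_B-\frac\Delta3$. Thus $\Gamma=G$.

Finally, suppose that $G>C_1$. At $\beta=\alpha$ we have $G=C_1-\Delta/3$, so there is a crossover probability between $\beta$ and $\alpha$ at which $G=C_1$, and hence $\Gamma=C_1$. Both $A$ and $B$ are nondecreasing in $\tau$, so $\Gamma=C_1$ at $\beta$ as well. Note also that $G\ge C_1$ implies $\beta\le\alpha$, because $2d_B<C_1'$. We have proved the following.

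\begin{theorem}\label{th:bsc}
For any two BSCs,
\[
\Gamma\le\min\Bigl\{C_1,\ \frac{4C_1+C_1'+2d_B}6\Bigr\},
\]
with equality if $\beta\le\alpha$. The zero-rate exponent of noiseless feedback is retained if and only if $C_1'+2d_B\ge2C_1$. \done
\end{theorem}

Setting $\beta=\alpha$ gives (\ref{eq:same}). For $\alpha=0.1$ the zero-rate exponent is $0.879$ nats with a useless feedback link and $1.635$ with an identical one. It reaches $C_1=1.758$ when $\beta$ falls to about $0.072$.

\section{A Lower Bound at Positive Rates}\label{sec:pos}

For comparison with Theorem~\ref{th:conv}, we record what a simpler scheme achieves at all rates. It uses a constant NACK, and it returns hashes of the tentative decision, as in \cite{Dra05,DraSah08}, while the data are still being sent. For an input distribution $Q$ of the feedback channel and $0<s\le1$, define Forney's function \cite{For68}
\[
\phi(s,Q)=-\sum_{u,z}Q(u)q(z|u)\ln\sum_{u'}Q(u')\Bigl(\frac{q(z|u')}{q(z|u)}\Bigr)^s .
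\]
Let $\Lambda$ be the supremum of $\phi(s,Q)/s$ subject to $\phi(s,Q)\ge(1-s)C$. The choice $s=1$ shows that $\Lambda$ is at least the capacity of $q$. With $I(P_X)$ the mutual information of the forward channel, put
\[
\Gamma_0=\max_{P_X,\,x_N}\ \min\Bigl\{\sum_xP_X(x)d(x,x_N),\ I(P_X)+\Lambda\Bigr\}.
\]

\begin{proposition}\label{prop:pos}
For $0<R<C$, we have $\underline E(R)\ge\Gamma_0(1-R/C)$.
\end{proposition}

\begin{IEEEproof}
Fix an admissible pair $(s,Q)$, a distribution $P_X$ with output distribution $\bar p$, and a letter $x_N$. Abbreviate $\phi=\phi(s,Q)$, $I=I(P_X)$ and $B_0=\sum_xP_X(x)d(x,x_N)$. A frame has $K+J$ rounds of length $L$, and we fix $0<\epsilon<s/(K+J)$.

The message has $K$ parts, sent in the first $K$ rounds with an ordinary code of rate $R'<C$. Let $\mu(\hat w|w)$ be the distribution of the tentative decision. In round $j\ge2$ the receiver sends a word $\bu_j(\hat w)$ that depends only on the parts decoded so far. These words have i.i.d.\ letters of distribution $Q$, and are independent for different rounds and different prefixes.

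The sender begins round $K+1$ calm. In round $K+i$ a calm sender transmits $\bx_i(w)$, drawn i.i.d.\ from $P_X$ independently for each $i$ and $w$. An alarmed sender repeats $x_N$ until the end of the frame. After round $K+i$ a calm sender stays calm if and only if
\[
\Omega_i=\sum_{w'\ne w}\mu(w'|w)\prod_{j=2}^{K+i}\frac{q(\bz^j|\bu_j(w'))}{q(\bz^j|\bu_j(w))}\le e^{-L((i-1)\phi/s-1)} .
\]
The receiver accepts if, in every round $K+i$, the log-likelihood ratio of $\bx_i(\hat w)$ is at least $L(B_0-\epsilon)$ against the constant input $x_N$ and at least $L(I-\epsilon)$ against $\bar p$.

Suppose that $\hat w=w$, and condition on the feedback words of $w$ and on the feedback outputs. By the law of large numbers, with probability tending to one, an independent word in any round $j$ has a likelihood ratio whose $s$th moment is at most $e^{-L(\phi-\epsilon)}$. The messages that first differ from $w$ in part $l$ have independent words in $K+i-l$ of the rounds. There are at most $e^{(K-l+1)LC}$ of them, so by H\"older's inequality their values of $\mu(w'|w)^s$ sum to at most $e^{(1-s)(K-l+1)LC}\le e^{(K-l+1)L\phi}$. Since $v\mapsto v^s$ is subadditive, the conditional mean of $\Omega_i^s$ is at most
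\[
Ke^{-L((i-1)\phi-(K+J)\epsilon)} .
\]
By Markov's inequality the sender stays calm with probability tending to one. The receiver's tests then pass by the law of large numbers.

For wrong decisions, a change of measure shows that the event ``$\hat w\ne w$ and the sender stays calm after round $K+i$'' has probability at most the threshold for $\Omega_i$. Given $\hat w\ne w$ and the feedback outputs, and averaged over the forward words, the rounds pass the receiver's tests independently. A calm round passes with probability at most $e^{-L(I-\epsilon)}$, and an alarmed round with probability at most $e^{-L(B_0-\epsilon)}$. Summing over the number of calm rounds, the probability of a wrong acceptance is at most
\[
J\exp\bigl\{-L\bigl[J(\min\{B_0,I+\phi/s\}-\epsilon)-2\phi/s-1\bigr]\bigr\}.
\]
Markov's inequality yields a choice of words, and half of the messages, for which both probabilities are within a constant factor of their averages. Now apply (\ref{eq:frames}), take $R'$ close to $C$, and let $J$ grow with $K/(K+J)$ just above $R/R'$.
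\end{IEEEproof}

If $\Lambda\ge C_1$, a constant ACK gives $\Gamma_0=\Gamma=C_1$, and the bound of Theorem~\ref{th:conv} is met at every rate. For the BSC with $\alpha=0.1$ this happens at $\beta=0.01$.

\section{Summary}

We have identified the constant that replaces $C_1$ in Burnashev's converse when the feedback link is noisy. As with noiseless feedback, roughly $(\ln M)/C$ channel uses pass before any message becomes likely. After that, each channel use adds at most $\Gamma$ to the exponent, because the noise can either hide a disagreement from both terminals or hide from the sender which message it has to contradict. At vanishing rates a scheme that guards against just these two events attains $\Gamma$. This settles the zero-rate reliability for all pairs of channels with positive transition probabilities.

At positive rates we have shown only that
\[
\Gamma_0(1-R/C)\le\underline E(R)\le\overline E(R)\le\Gamma(1-R/C),
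\]
and we do not expect the upper line to be attained in general. With exponentially many messages, the noise can also select a pair whose codewords are unusually close. A complete answer would include, as the case of a useless feedback link, the exact exponent of decision feedback.

\end{document}
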